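\documentclass[12pt]{amsart}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}
\newtheorem*{thm}{Theorem}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}

\title[Gauge symmetries of local dynamics: a short proof]
{Gauge symmetries of local dynamics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the Lyakhovich--Sharapov theorem on
the gauge symmetries of ordinary differential equations, variational
or not. In a suitable basis the invariance condition becomes a
triangular recursion, whose general solution is a complete and
irreducible set of gauge transformations. Two commutation relations
then show that the coefficients of these transformations span the
gauge distribution. Systems with a drift and with constraints
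require no separate treatment.
\end{abstract}
\maketitle

\section{Introduction}

A gauge symmetry of a system of differential equations is an
infinitesimal transformation of its solutions that depends on
arbitrary functions of time. For variational equations, such
symmetries are usually sought among the transformations generated by
first-class constraints \cite{HT}. Lyakhovich and Sharapov \cite{LS}
described them without any variational principle. Their starting
point is an extension of the Dirac--Bergmann algorithm, which takes
a regular system to the \emph{complete normal form}
\begin{equation}\label{eom}
\dot x^i=V^i(x)+\lambda^\alpha Z^i_\alpha(x)\,,\qquad T_a(x)=0\,.
\end{equation}
Here $i=1,\dots,n$ and $\alpha=1,\dots,m$. The drift $V$ and the
vector fields $Z_\alpha$ are tangent to the constraint surface, but
nothing is assumed about their commutators.

The main result of \cite{LS} concerns the system (\ref{eom}). It is
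the content of Section 4 of that paper: Corollaries 1--3,
Proposition 4.3, and their extension to constrained systems. It says
that all gauge symmetries come from $m$ independent transformations,
which in general involve higher derivatives of the parameters. The
vector fields multiplying these derivatives span the \emph{gauge
distribution} $\Z_V$, generated by the $Z_\alpha$ and their iterated
commutators with one another and with $V$. This theorem underlies
the involutive normal form and the BRST analysis of general
mechanical systems \cite{KLS}. Our purpose is to prove it by linear
algebra alone.

Let us recall the earlier arguments. The central step is the
equality $\Z_D=\Z_V$, where $\Z_D$ is spanned by the vectors
$D^kZ_\alpha$ and $D$ is the operator of the linearized equations.
In \cite{LS} it is extracted from iterated commutators of gauge
transformations. That argument needs the gauge algebra to close, and
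hence needs the constructed transformations to be complete, a fact
used there without a separate proof. The drift is handled by passing
to an auxiliary reparametrization-invariant system and isolating an
ideal in its gauge algebra. The later paper \cite{LS2} approaches
completeness in two dimensions through modules over rings of
differential operators.

In substance the equality is also known in control theory, where
$\Z_V$ is the strong accessibility distribution \cite{SJ} and $\Z_D$
is the controllability space of the linearized system \cite{SM}.
Sontag \cite{So} and Coron \cite{Co} relate the two along generic
trajectories. Aranda-Bricaire, Moog and Pomet \cite{AMP1, AMP2} work
dually with one-forms, and establish Frobenius integrability of the
uncontrollable part by exterior calculus; a related theory is due to
Chrastina \cite{Ch}. Closest in spirit to our argument is the
treatment of accessibility on the infinite jet space by Fliess,
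L\'evine, Martin and Rouchon \cite{FLMR}.

The proof below has two steps. The first uses Luenberger's choice of
basis for a linear control system \cite{Lu}. This is the device
behind the Brunovsk\'y form, whose time-varying and infinitesimal
versions are given in \cite{Fl, AMP2}. In this basis the gauge
parameters are simply $m$ of the coordinates of $\delta x$, so that
existence, completeness and irreducibility are seen at once. The
second step replaces the arguments for $\Z_D=\Z_V$ by the few lines
of Proposition \ref{stab}. The commutation relations used there are
standard in jet calculus, as is the descent from the highest
derivative. The simplification comes from applying them to \emph{the
operators that preserve a given subspace}. No gauge algebra,
auxiliary system, Frobenius theorem or genericity argument is then
needed, and no result of the cited papers enters the proof.

Section 2 fixes the hypotheses, which are those of \cite{LS}. The
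theorem is stated and proved in Section 3. In Section 4 we deduce
the description of observables and the involutive normal form.

\section{Regularity conditions and the linearized equations}

Let $\mathcal R$ be the ring of real analytic functions of $x$, in a
domain of $\mathbb R^n$, and of finitely many of the variables
$\lambda^\alpha_k$, $k\geq0$. The variable $\lambda^\alpha_k$ stands
for the $k$-th time derivative of
$\lambda^\alpha=\lambda^\alpha_0$. The ideal
$\mathcal I\subset\mathcal R$ generated by the constraints is
assumed to be prime; without constraints, $\mathcal I=0$. Put
$$
\F=\mathrm{Frac}(\mathcal R/\mathcal I)\,,\qquad \W=\F^n\,.
$$
Equality in $\F$ is equality on shell, so the transformations that
vanish on shell are discarded from the outset. All spans and bases
are taken over $\F$.

The components of $V$ and $Z_\alpha$ are meromorphic functions of
$x$ with denominators outside $\mathcal I$. We assume that the
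$Z_\alpha$ are linearly independent in $\W$ and denote their span by
$\Z$. Tangency to the constraint surface means that
$VT_a=Z_\alpha T_a=0$ in $\F$. Hence $V$ and $Z_\alpha$ act on $\F$
as derivations, and for $Y=V,Z_\alpha$ the commutator
$$
(\ad_Yw)^i=Yw^i-w^j\,\frac{\partial Y^i}{\partial x^j}
$$
is a well-defined operator on $\W$. The derivatives
$\partial^k_\alpha=\partial/\partial\lambda^\alpha_k$ also act on
$\F$, and componentwise on $\W$. They commute with $\ad_V$ and
$\ad_{Z_\beta}$.

The gauge distribution $\Z_V\subset\W$ is the span of the vector
fields
\begin{equation}\label{br}
[Y_1,[Y_2,\dots,[Y_r,Z_\alpha]\dots]]\,,\qquad r\geq0\,,\quad
Y_j\in\{V,Z_1,\dots,Z_m\}\,.
\end{equation}
By the Jacobi identity, the real linear combinations of these fields
form the Lie algebra generated by the $\ad_V^kZ_\alpha$, so this
definition agrees with that of \cite{LS}. All the fields (\ref{br})
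are tangent to the constraint surface.

The time derivative of $f\in\F$ and the operator $D$ on $\W$ are
\begin{equation}\label{D}
\begin{aligned}
\dot f&=\sum_{k\geq0}\lambda^\alpha_{k+1}\partial^k_\alpha f
        +Vf+\lambda^\alpha Z_\alpha f\,,\\
D&=-\sum_{k\geq0}\lambda^\alpha_{k+1}\partial^k_\alpha
        -\ad_V-\lambda^\alpha\ad_{Z_\alpha}\,.
\end{aligned}
\end{equation}
Only finitely many terms contribute on any given element, and
\begin{equation}\label{leib}
D(fw)=-\dot f\,w+f\,Dw\,.
\end{equation}
Let $\Z_D$ be the span of all the $D^kZ_\alpha$. By (\ref{leib}),
both $\Z_D$ and $\Z_V$ are invariant under $D$. Since $\Z_V$
contains the $Z_\alpha$, it follows that
\begin{equation}\label{easy}
\Z_D\subset\Z_V\,.
\end{equation}

A \emph{linear form} in parameters $\eta^A(t)$ is a finite sum
$\sum f_{As}(\eta^A)^{(s)}$ with $f_{As}\in\F$. The derivatives of
the parameters are independent variables, and the dot extends to
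linear forms by the Leibniz rule. A \emph{gauge transformation} is a
collection of linear forms $\delta x^i,\delta\lambda^\alpha$ under
which the variation of (\ref{eom}) vanishes on shell. For the
differential equations this condition reads
\begin{equation}\label{lin}
D\,\delta x+\delta\lambda^\alpha Z_\alpha=0\,,
\end{equation}
where $D$ acts according to (\ref{leib}). For the constraints it
reads $\delta x^i\,\partial T_a/\partial x^i=0$.

\section{Gauge symmetries}

\begin{thm}
There are integers $p_1,\dots,p_m\geq1$ and a gauge transformation
with $m$ parameters,
\begin{equation}\label{gt}
\delta x=\sum_{\alpha=1}^m\sum_{s=0}^{p_\alpha-1}
R_{\alpha s}\,(\varepsilon^\alpha)^{(s)}\,,\qquad
\delta\lambda^\beta=\sum_{\alpha=1}^m\sum_{s=0}^{p_\alpha}
U^\beta_{\alpha s}\,(\varepsilon^\alpha)^{(s)}\,,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] Every gauge transformation of (\ref{eom}) is obtained
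from (\ref{gt}) by a unique substitution of linear forms for the
$\varepsilon^\alpha$.
\item[(ii)] The vectors $R_{\alpha s}$ form a basis of $\Z_V$.
Moreover, $\Z_V=\Z_D$.
\item[(iii)] The leading coefficients $R_{\alpha,p_\alpha-1}$ form a
basis of $\Z$.
\end{enumerate}
\end{thm}

We begin by choosing a basis of $\Z_D$. Go through the list
$$
Z_1,\dots,Z_m,\quad DZ_1,\dots,DZ_m,\quad D^2Z_1,\dots,D^2Z_m,
\quad\dots
$$
and delete each vector that is a linear combination of its
predecessors. If $D^kZ_\alpha$ is deleted, then so is
$D^{k+1}Z_\alpha$, as one sees by applying $D$ to the relation and
using (\ref{leib}). The surviving basis of $\Z_D$ therefore consists
of chains
\begin{equation}\label{basis}
Z_\alpha,\ DZ_\alpha,\ \dots,\ D^{p_\alpha-1}Z_\alpha\,,\qquad
\alpha=1,\dots,m\,,
\end{equation}
with $1\leq p_\alpha\leq n$. The first deleted vector of each chain
is a combination of earlier survivors:
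\begin{equation}\label{A}
D^{p_\beta}Z_\beta=\sum_\alpha\sum_{k=0}^{p_\alpha-1}
A^\alpha_{k\beta}\,D^kZ_\alpha\,,\qquad
A^\alpha_{k\beta}=0\quad\text{for }k>p_\beta\,.
\end{equation}

\begin{prop}\label{sol}
The gauge transformations of (\ref{eom}) are exactly
\begin{equation}\label{xi}
\delta x=\sum_\alpha\sum_{k=0}^{p_\alpha-1}\xi^\alpha_k\,
D^kZ_\alpha\,,\qquad \delta\lambda^\alpha=\xi^\alpha_{-1}\,,
\end{equation}
where the $\xi^\alpha_{p_\alpha-1}=\varepsilon^\alpha$ are arbitrary
linear forms and
\begin{equation}\label{rec}
\xi^\alpha_{k-1}=\dot\xi^\alpha_k-A^\alpha_{k\beta}\,
\varepsilon^\beta\,,\qquad k=p_\alpha-1,\dots,0\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\delta x,\delta\lambda$ satisfy (\ref{lin}). Fix one parameter
$\eta$, and let $R_s$ and $U^\alpha_s$ be the coefficients of
$\eta^{(s)}$ in $\delta x$ and $\delta\lambda^\alpha$. Then
(\ref{lin}) says that
\begin{equation}\label{RU}
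R_{s-1}=DR_s+U^\alpha_sZ_\alpha\,,\qquad s\geq0\,,\qquad R_{-1}=0\,.
\end{equation}
Since $R_s=0$ for large $s$, descending induction gives
$R_s\in\Z_D$ for all $s$. Thus $\delta x$ has a unique expansion
(\ref{xi}) in the basis (\ref{basis}).

For any variation of the form (\ref{xi}), put
$\varepsilon^\alpha=\xi^\alpha_{p_\alpha-1}$. By (\ref{leib}) and
(\ref{A}), the coordinate of the left side of (\ref{lin}) along
$D^kZ_\alpha$ is
$$
-\dot\xi^\alpha_k+\xi^\alpha_{k-1}
+A^\alpha_{k\beta}\,\varepsilon^\beta\,.
$$
So (\ref{lin}) is equivalent to (\ref{rec}). The constraints are
preserved automatically, by (\ref{easy}) and the tangency of $\Z_V$.
\end{proof}

Take the $\varepsilon^\alpha$ to be independent parameters. The
recursion (\ref{rec}) gives, for $-1\leq k<p_\alpha$,
\begin{equation}\label{closed}
\xi^\alpha_k=(\varepsilon^\alpha)^{(p_\alpha-1-k)}
-\sum_{j=k+1}^{p_\alpha-1}
\big(A^\alpha_{j\beta}\,\varepsilon^\beta\big)^{(j-k-1)}\,.
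\end{equation}
Only $j\leq p_\beta$ contributes to the sum, so $\xi^\alpha_k$ has
order at most $p_\beta-1-k$ in $\varepsilon^\beta$. Hence (\ref{xi})
has the form (\ref{gt}), and Proposition \ref{sol} is assertion (i).

The matrix expressing the $\xi^\alpha_k$, $0\leq k<p_\alpha$,
through the $(\varepsilon^\beta)^{(s)}$, $0\leq s<p_\beta$, is
square. It is unitriangular, because the sum in (\ref{closed})
contains only derivatives of lower order than the first term.
Therefore the $R_{\alpha s}$ form a basis of $\Z_D$. By (\ref{RU}),
the $m$ independent vectors
\begin{equation}\label{lead}
R_{\alpha,p_\alpha-1}=U^\beta_{\alpha p_\alpha}Z_\beta
\end{equation}
lie in $\Z$, which proves (iii). It remains to reverse the inclusion
(\ref{easy}).

\begin{prop}\label{stab}
If a subspace $M\subset\W$ is invariant under $D$, then it is
invariant under $\ad_V$ and all the $\ad_{Z_\alpha}$.
\end{prop}

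\begin{proof}
If two operators preserve $M$, so does their commutator. A basis of
$M$ involves only finitely many of the $\lambda^\alpha_k$. For large
$k$ the operator $\partial^k_\alpha$ annihilates this basis, and so
preserves $M$ by the Leibniz rule. Now (\ref{D}) gives
$$
[D,\partial^{k+1}_\alpha]=\partial^k_\alpha\,,\qquad
[D,\partial^0_\alpha]=\ad_{Z_\alpha}\,.
$$
Descending in $k$, we find that every $\partial^k_\alpha$, and then
every $\ad_{Z_\alpha}$, preserves $M$. So does $\ad_V$, the only
remaining term of $D$.
\end{proof}

Take $M=\Z_D$. This space contains the $Z_\alpha$, and hence, by
Proposition \ref{stab}, all the commutators (\ref{br}). Thus
$\Z_D=\Z_V$, and the theorem is proved.

\medskip

We now compare (\ref{gt}) with the basis of transformations
described in \cite{LS}. Let $\Z_p$ be the set of those $w\in\Z$ for
which there is a one-parameter gauge transformation
$\delta x=w\,\eta^{(p-1)}+\cdots$, the dots denoting lower
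derivatives, and put $\Z_0=0$. By (\ref{RU}), this condition means
that
$$
D^pw+D^{p-1}w_1+\dots+w_p=0\qquad\text{for some }w_j\in\Z\,.
$$
So $\Z_p$ is the filtration of \cite{LS}, where the numbers
$\dim\Z_p-\dim\Z_{p-1}$ are called the indices of $\Z$.

\begin{cor}\label{ind}
The space $\Z_p$ is spanned by the $R_{\alpha,p_\alpha-1}$ with
$p_\alpha\leq p$. In particular, every vector of $\Z$ is the leading
coefficient of a gauge transformation, and the $p$-th index is the
number of $\alpha$ with $p_\alpha=p$.
\end{cor}

\begin{proof}
By (i), a one-parameter transformation is given by
$\varepsilon^\alpha=P^\alpha\eta$, where the $P^\alpha$ are
arbitrary differential operators over $\F$. The $R_{\alpha s}$ are
independent, so $\delta x$ has order at most $p-1$ if and only if
$\mathrm{ord}\,P^\alpha\leq p-p_\alpha$ for all $\alpha$. (A
negative bound means that $P^\alpha=0$.) The coefficient of
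$\eta^{(p-1)}$ is then
$\sum_{p_\alpha\leq p}c^\alpha R_{\alpha,p_\alpha-1}$, where
$c^\alpha$ is the coefficient of $(d/dt)^{p-p_\alpha}$ in
$P^\alpha$.
\end{proof}

\begin{cor}
Let $w_1,\dots,w_m$ be any basis of $\Z$ with
$w_\beta\in\Z_{p_\beta}$. For each $\beta$, choose any gauge
transformation
$\delta x=w_\beta\,(\eta^\beta)^{(p_\beta-1)}+\cdots$. The sum of
these transformations also has the properties (i)--(iii).
\end{cor}

\begin{proof}
As in the previous proof,
$\varepsilon^\alpha=P^\alpha_\beta\eta^\beta$ with
$\mathrm{ord}\,P^\alpha_\beta\leq p_\beta-p_\alpha$, and
$w_\beta=\sum_\alpha c^\alpha_\beta R_{\alpha,p_\alpha-1}$. Group
the indices by the value of $p_\alpha$. Then $P$ and $c$ are block
triangular and have the same diagonal blocks. The matrix $c$ is
invertible, so $P$ is invertible as a matrix of differential
operators. This gives (i), and shows that the new coefficients of
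$\delta x$ span the same space as the old ones. There are equally
many of them, which gives (ii). Property (iii) holds by the choice
of the $w_\beta$.
\end{proof}

Two remarks complete the comparison. First, $R_{\alpha0}\neq0$ by
(ii), so the transformations are undepressible in the sense of
\cite{LS}. Moreover, no complete set can involve fewer derivatives
of the parameters in $\delta x$, since its coefficients must span
$\Z_V$.

Second, the coefficients can be made analytic. Let
$q\in\mathcal R\setminus\mathcal I$ be a common denominator of $V$,
the $Z_\alpha$ and the coefficients in (\ref{gt}). The $s$-th time
derivative of $q^N$ lies in $q^{N-2s}\mathcal R$. Hence the change
of parameters $\varepsilon^\alpha=q^N\eta^\alpha$, with
$N>2\max p_\alpha$, removes all denominators.

\medskip
\noindent\textit{Example.} Consider the system
$$
\dot x^1=u\,,\qquad \dot x^2=v\,,\qquad \dot x^3=x^1v\,,
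$$
with multipliers $u,v$. Writing $e_i=\partial/\partial x^i$, we have
$Z_1=e_1$, $Z_2=e_2+x^1e_3$, and
$$
DZ_1=v\,e_3\,,\qquad DZ_2=-\frac uv\,DZ_1\,,\qquad
D^2Z_1=-\frac{\dot v}{v}\,DZ_1\,.
$$
Thus $p_1=2$ and $p_2=1$. The recursion (\ref{rec}) gives
$\xi^1_0=\dot\varepsilon^1+(\dot v\,\varepsilon^1+u\,\varepsilon^2)/v$
and
$$
\delta x=\xi^1_0\,Z_1+\varepsilon^2Z_2+\varepsilon^1v\,e_3\,,\qquad
\delta u=\dot\xi^1_0\,,\qquad \delta v=\dot\varepsilon^2\,.
$$
Two parameters suffice to sweep out the three directions $Z_1$,
$Z_2$ and $[Z_1,Z_2]=e_3$. Reparametrization of time corresponds to
$\varepsilon^1=0$, $\varepsilon^2=v\eta$.

\section{Observables and the involutive form of dynamics}

The remaining conclusions of \cite{LS} about gauge invariants follow
directly. Call $O\in\F$ an \emph{observable} if it is invariant
under all gauge transformations.

\begin{prop}\label{obs}
A function $O\in\F$ is an observable if and only if it is
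annihilated by all the $\partial^k_\beta$ and by $\Z_V$.
\end{prop}

\begin{proof}
By (i), it is enough to consider the variation under (\ref{gt}),
$$
\delta O=\sum_{\alpha,s}(R_{\alpha s}O)\,(\varepsilon^\alpha)^{(s)}
+\sum_{k\geq0}(\delta\lambda^\beta)^{(k)}\,\partial^k_\beta O\,.
$$
Suppose that some $\partial^k_\beta O\neq0$, and take $k$ maximal.
The coefficient of $(\varepsilon^\alpha)^{(p_\alpha+k)}$ is
$U^\beta_{\alpha p_\alpha}\partial^k_\beta O$. The matrix
$(U^\beta_{\alpha p_\alpha})$ is invertible by (\ref{lead}) and
(iii), so $\delta O\neq0$. If all the $\partial^k_\beta O$ vanish,
then $\delta O=0$ is equivalent to $\Z_VO=0$, by (ii).
\end{proof}

Choose a basis $B_1,\dots,B_r$ of $\Z_V$ among the fields
(\ref{br}), and consider the system
\begin{equation}\label{inv}
\dot x=V+\mu^AB_A\,,\qquad T_a=0\,.
\end{equation}
It satisfies the hypotheses of Section 2. The fields $[B_A,B_C]$ and
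$[V,B_A]$ are real linear combinations of the fields (\ref{br}).
Hence they are combinations of the $B_A$, with coefficients that
depend only on $x$, by Cramer's rule. So the gauge distribution of
(\ref{inv}) is spanned by the $B_A$, and all its chains
(\ref{basis}) have length one. By Proposition \ref{obs}, the systems
(\ref{eom}) and (\ref{inv}) have the same observables, and in both
they evolve by $\dot O=VO$. This is the involutive normal form of
\cite{LS}.

\section{Conclusion}

The description of gauge symmetries rests on two facts about the
operator $D$. The first is that $\Z_D$ has a basis made of chains.
In this basis the linearized equations express every variation
through the last coordinates of the chains, and these coordinates
are the gauge parameters. The second is that a $D$-invariant
subspace is invariant under each term of $D$ separately, which
forces $\Z_D$ to contain all iterated commutators. Neither fact is
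affected by the drift or by the constraints, since the latter only
determine the field over which the linear algebra is done. In
practice, one computes the relations (\ref{A}) by Gaussian
elimination and reads off all gauge symmetries from (\ref{xi}) and
(\ref{closed}).

\begin{thebibliography}{99}

\bibitem{HT} M. Henneaux and C. Teitelboim, \textit{Quantization of
Gauge Systems}, Princeton University Press, 1992.

\bibitem{LS} S.L. Lyakhovich and A.A. Sharapov, \textit{Normal forms
and gauge symmetries of local dynamics}, J. Math. Phys. \textbf{50}
(2009) 083510; arXiv:0812.4914.

\bibitem{KLS} D.S. Kaparulin, S.L. Lyakhovich and A.A. Sharapov,
\textit{BRST analysis of general mechanical systems},
arXiv:1207.0594.

\bibitem{LS2} S.L. Lyakhovich and A.A. Sharapov, \textit{Gauge
symmetries in 2D field theory}, arXiv:1312.2671.

\bibitem{SJ} H.J. Sussmann and V. Jurdjevic, \textit{Controllability
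of nonlinear systems}, J. Differential Equations \textbf{12} (1972)
95--116.

\bibitem{SM} L.M. Silverman and H.E. Meadows,
\textit{Controllability and observability in time-variable linear
systems}, SIAM J. Control \textbf{5} (1967) 64--73.

\bibitem{So} E.D. Sontag, \textit{Universal nonsingular controls},
Systems Control Lett. \textbf{19} (1992) 221--224.

\bibitem{Co} J.-M. Coron, \textit{Linearized control systems and
applications to smooth stabilization}, SIAM J. Control Optim.
\textbf{32} (1994) 358--386.

\bibitem{AMP1} E. Aranda-Bricaire, C.H. Moog and J.-B. Pomet,
\textit{A linear algebraic framework for dynamic feedback
linearization}, IEEE Trans. Automat. Control \textbf{40} (1995)
127--132.

\bibitem{AMP2} E. Aranda-Bricaire, C.H. Moog and J.-B. Pomet,
\textit{Infinitesimal Brunovsk\'y form for nonlinear systems with
applications to dynamic linearization}, Banach Center Publ.
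\textbf{32} (1995) 19--33.

\bibitem{Ch} J. Chrastina, \textit{On formal theory of differential
equations. II}, \v Casopis P\v est. Mat. \textbf{114} (1989)
60--105.

\bibitem{FLMR} M. Fliess, J. L\'evine, Ph. Martin and P. Rouchon,
\textit{A remark on nonlinear accessibility conditions and infinite
prolongations}, Systems Control Lett. \textbf{31} (1997) 77--83.

\bibitem{Lu} D.G. Luenberger, \textit{Canonical forms for linear
multivariable systems}, IEEE Trans. Automat. Control \textbf{12}
(1967) 290--293.

\bibitem{Fl} M. Fliess, \textit{Some remarks on the Brunovsky
canonical form}, Kybernetika \textbf{29} (1993) 417--422.

\end{thebibliography}
\end{document}
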